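# A short proof of the optimal distortion bound for committees on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babashah, Karimi, Seddighin and Shahkarami showed that when voters and candidates lie on a line, rankings suffice to elect $k$ candidates whose total distance to the voters is within a factor of about $7/3$ of optimal. We give a short, self-contained proof that treats all $k$ at once. It yields the stronger bounds $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$. These match their lower bounds and close the gap they left open.

## 1. The problem and the result

There are $n$ voters at points $x_1,\dots,x_n\in\mathbb R$ and $m\ge k$ candidates at distinct points of $\mathbb R$. We identify each candidate with its position. Each voter $i$ submits a strict ranking of the candidates, and if she prefers $u$ to $v$ then $|x_i-u|\le |x_i-v|$. This is the model of [1], except that we also allow a voter to be equidistant from two candidates.

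The cost of a point $z$ and the cost of a committee $S$ are
$$c(z)=\frac1n\sum_{i=1}^n|x_i-z|,\qquad c(S)=\sum_{s\in S}c(s).$$
A *$k$-winner rule* sees only the rankings and deterministically returns a set $S$ of $k$ candidates. It has *distortion at most $D$* if $c(S)\le D\,c(O)$ for every set $O$ of $k$ candidates and every placement consistent with the rankings.

**Previous results.** For $k=1$ the optimal distortion is $3$ [2, 3]. Repeating a single-winner rule gives distortion $3$ for every $k$ [4]. The main theorem of [1] improves this.

**Theorem A** (Babashah, Karimi, Seddighin and Shahkarami [1, Theorem 3]). *For every $k>2$ there is a $k$-winner rule with distortion at most*
$$\frac73,\qquad \frac73+\frac{4(\sqrt2-4/3)}{k},\qquad \frac73+\frac{2(\sqrt2-4/3)}{k}$$
*for $k\equiv 0,1,2 \pmod 3$, respectively.*

They also obtain $1+\sqrt2$ for $k=2$. For $m\ge 2k$ they prove lower bounds of $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$, and they leave the gap for $k\ge4$ open. I know of no later improvement or simpler proof. Recent work that beats distortion $3$ in general metrics [5, 6, 7] allows repeated or unequally weighted candidates, which is a different problem.

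**What is new.** Put
$$K=\max_{r\in\{1,\dots,k\}}\sqrt{r(k+1-r)}.$$
Then $K=(k+1)/2$ for odd $k$ and $K=\sqrt{k(k+2)}/2$ for even $k$. In both cases $k\le 2K\le k+1$.

**Theorem 1.** *For every $k\ge1$ there is a $k$-winner rule with distortion at most*
$$1+\frac{2K}{k}=\begin{cases}2+1/k,& k\text{ odd},\\[2pt] 1+\sqrt{1+2/k},& k\text{ even}.\end{cases}$$

For $k\ge 3$ this is at most $2+1/k\le 7/3$. Since $\sqrt2>4/3$, Theorem 1 implies Theorem A, and it is strictly stronger for every $k\ge4$. For $k=2$ it gives $1+\sqrt2$.

The proof in [1] reconstructs the order of the undominated candidates and the ranking of the median voter, and develops a lemma for moving voters toward a "focal point". It then analyses the Polar Comparison Rules for $k=2$ and $k=3$ by enumerating the possible optimal committees, and finally composes the two rules.

We use a different rule and need none of these steps. The proof consists of a counting argument (Section 2) and an integral estimate (Section 3), and it relies on no outside result.

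**Sources of the ideas.** Electing a quantile of the voters' favourites goes back to Black [8] and Moulin [9]. Our quantiles are adapted from the randomized *spike* mechanism of Feldman, Fiat and Golomb [3], which has distortion $2$ for one winner on the line. Seats are filled one at a time as in [4]. Writing costs as integrals over thresholds is standard; see [10] for its use in metric distortion.

## 2. The rule

An *axis* is a linear order of the candidates such that, whenever $v$ lies between $u$ and $w$ in the order, no voter prefers both $u$ and $w$ to $v$. This condition depends only on the rankings.

The true left-to-right order is an axis, because $u<v<w$ implies $|x-v|<\max(|x-u|,|x-w|)$ for every $x$. So an axis exists. The rule fixes one, say the lexicographically first. It need not be the true order.

For $r\ge0$ let
$$t_r=\frac{r}{r+K},$$
which increases with $r$.

> **Sequential quantile rule.** In round $r=1,\dots,k$, every voter votes for her favourite candidate among those not yet elected. Sort the $n$ votes along the axis, and elect the candidate $s_r$ named by the vote in position $\lceil t_r n\rceil$. Return $S=\{s_1,\dots,s_k\}$.

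We need only one property of this committee.

**Lemma 2.** *For every candidate $o\notin S$ and every $T\subseteq S$, at least $t_{|T|}\,n$ voters prefer some member of $T$ to $o$.*

*Proof.* Candidate $o$ is available in every round. Suppose that $s_r$ precedes $o$ on the axis. Each of the first $\lceil t_rn\rceil$ votes in round $r$ comes from a voter who either voted for $s_r$ or prefers to $s_r$ a candidate preceding it. In both cases she prefers $s_r$ to $o$, in the second by the definition of an axis. So at least $t_rn$ voters prefer $s_r$ to $o$.

If $s_r$ follows $o$ on the axis, the same argument applies to the last $n-\lceil t_rn\rceil+1\ge(1-t_r)n$ votes. Since $K^2\ge r(k+1-r)$,
$$1-t_r=\frac{K}{r+K}\ \ge\ \frac{k+1-r}{k+1-r+K}=t_{k+1-r}.$$
So at least $t_{k+1-r}\,n$ voters prefer $s_r$ to $o$.

Now let $T$ have $i$ members preceding $o$ and $j$ members following $o$. If $i>0$, one of the former was elected in a round $r\ge i$, so at least $t_in$ voters prefer it to $o$. If $j>0$, one of the latter was elected in a round $r\le k+1-j$, so at least $t_jn$ voters prefer it to $o$. These two sets of voters are disjoint by the definition of an axis, and
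$$t_i+t_j\ \ge\ \frac{i}{i+j+K}+\frac{j}{i+j+K}=t_{|T|}.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Fix a consistent placement and a committee $O\ne S$ of size $k$. Let
$$A=S\setminus O,\qquad B=S\cap O.$$
Let $o$ be a cheapest member of $O\setminus S$, and translate the line so that $o=0$. The set $O\setminus S$ has $|A|=k-|B|$ members, each of cost at least $c(0)$. Therefore
$$c(S)-c(O)\le\sum_{s\in A}\bigl(c(s)-c(0)\bigr),\qquad c(O)\ge k\,c(0)+\sum_{s\in B}\bigl(c(s)-c(0)\bigr).\tag{1}$$

**Costs as integrals.** Write $[0,z]$ for the segment between $0$ and $z$, whatever the sign of $z$. Let $p(y)$ be the fraction of voters $i$ with $y\in[0,x_i]$. Integrals are with respect to length, and are over $\mathbb R$ when no domain is shown.

The distance $|x_i-z|$ is the length of the symmetric difference of $[0,x_i]$ and $[0,z]$. Averaging over the voters gives
$$c(z)=\int_{[0,z]}(1-p)+\int_{\mathbb R\setminus[0,z]}p\ \ge\ \int\min(p,1-p).\tag{2}$$
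In particular, $c(0)=\int p$ and $c(z)-c(0)=\int_{[0,z]}(1-2p)$.

The integrand $1-2p$ is at most $1$, and it does not decrease as $y$ moves from $0$ to $z$. So its integral over the second half of $[0,z]$ is at least its integral over the first half, and at most the length of the first half. Hence
$$2\int_{[0,z/2]}(1-2p)\ \le\ c(z)-c(0)\ \le\ 2\int_{[0,z/2]}(1-p).\tag{3}$$

Let $a(y)$ be the number of $s\in A$ with $y\in[0,s/2]$, and let $b(y)$ be the number of such $s\in B$. Substituting (3) into (1) gives
$$c(S)-c(O)\le 2\int a(1-p),\tag{4}$$
$$c(O)\ge\int\bigl[kp+2b(1-2p)\bigr]=\int\bigl[(k-2b)p+2b(1-p)\bigr].\tag{5}$$

**Using the rule.** Fix $y$ and let $T=\{s\in S: y\in[0,s/2]\}$, so that $|T|=a(y)+b(y)$. If voter $i$ prefers some $s\in T$ to $o=0$, then she lies at or beyond the midpoint $s/2$, so $y\in[0,x_i]$. Lemma 2 therefore gives $p(y)\ge |T|/(|T|+K)$. Rearranging,
$$(a+b)(1-p)\le Kp\qquad\text{everywhere.}\tag{6}$$

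**Conclusion.** By (4), it suffices to prove
$$K\,c(O)\ \ge\ k\int a(1-p).\tag{7}$$
Since $|A|+|B|=k$, one of the following cases holds.

*Case $|A|\le k/2$.* Then $a\le K$. Together with (6), this gives $a(1-p)\le K\min(p,1-p)$. Applying (2) to each of the $k$ members of $O$,
$$K\,c(O)\ \ge\ k\int K\min(p,1-p)\ \ge\ k\int a(1-p).$$

*Case $|B|\le k/2$.* Then $k-2b\ge0$. Multiply (5) by $K$, and use (6) on the first term and $2K\ge k$ on the second:
$$\begin{aligned}K\,c(O)&\ge\int\bigl[(k-2b)(a+b)+kb\bigr](1-p)\\&=\int\bigl[ka+2b(k-a-b)\bigr](1-p)\ \ge\ k\int a(1-p).\end{aligned}$$
The last step uses $a+b\le k$.

This proves (7), and (4) now gives $c(S)\le(1+2K/k)\,c(O)$. $\blacksquare$

## 4. The bound is optimal

This section is not needed for Theorem 1. For completeness we recall the lower bound of [1, Theorem 6], perturbing the example so that the candidates are distinct and there are no ties.

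**Proposition 3** ([1]). *If $m\ge2k$ and $D<1+2K/k$, then no $k$-winner rule has distortion at most $D$ for all $n$.*

*Proof.* Let $0<\varepsilon<1/m$. Put $\lfloor m/2\rfloor$ *left* candidates at $-1-\varepsilon,-1-2\varepsilon,\dots$ and $\lceil m/2\rceil$ *right* candidates at $1+\varepsilon,1+2\varepsilon,\dots$. Take left and right voters in the ratio $\rho:1$, for a rational $\rho>0$, and consider two placements:

1. The left voters are at $-m\varepsilon$ and the right voters are at $1$.
2. The left voters are at $-1$ and the right voters are at $m\varepsilon$.

The rankings are the same in both placements: each voter ranks her own side first, and ranks each side from the centre outward. As $\varepsilon\to0$, a left candidate costs $1+2/\rho$ times as much as a right one in placement 1. A right candidate costs $1+2\rho$ times as much as a left one in placement 2.

Choose $r$ with $K^2=r(k+1-r)$. Any committee contains at least $r$ left candidates or at least $k+1-r$ right candidates. Each side has at least $k$ candidates, so the distortion is at least
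$$1+\frac2k\min\Bigl(\frac r\rho,\ (k+1-r)\rho\Bigr).$$
As $\rho\to r/K$, both terms in the minimum tend to $K$. $\blacksquare$

Thus for every $k$, the optimal distortion of a deterministic $k$-winner rule on the line, in the worst case over $n$ and $m$, is exactly $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$.
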